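\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\cA{{\cal A}} \def\cE{{\cal E}} \def\cF{{\cal F}}
\def\cG{{\cal G}} \def\cV{{\cal V}}
\def\CC{{\mathbb C}} \def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\e{{\rm e}} \def\one{{\bf 1}} \def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\begin{center}
{\Large \textsf{Matrix elliptic gamma functions and the monodromy\\[1.5ex]
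of the Baxter--Belavin qKZ equations}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The elliptic qKZ equations built on the Baxter--Belavin $R$-matrix involve
two periods and a step. We prove, for all $N$ and any number of points, that
away from explicit resonances they depend only on the rank three lattice
which these generate. The gauge transformations between different choices of
elliptic curve are matrix versions of the elliptic gamma function, and obey
its $SL(3,\ZZ)$ three-term relations. We deduce complete sets of solutions
and their monodromy. With a cyclic twist, the monodromy is the
Baxter--Belavin $R$-matrix with modulus and step exchanged. Without twist, it
is given by face weights at explicit heights.
\end{abstract}

MSC: 81R10, 17B37, 39A45, 33E30

\section{Introduction}

The elliptic algebra $\cA_{q,p}(\widehat{gl}_N)$ \cite{FIJKMY,JKOS} couples
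two Baxter--Belavin $R$-matrices, with nomes $p$ and $p^*=pq^{-2c}$.
Information on the singularities of products of its vertex operators is
usually drawn from a Riemann--Hilbert splitting of their exchange relations.
This is how Arnaudon, Avan, Frappat, Ragoucy and Shiraishi \cite{AAFRS}
interpreted the surfaces which carry their Sugawara operators. Their
splitting concerns two points and $N=2$, where the $R$-matrix is diagonal in
a constant basis. Beyond that case one meets the elliptic quantum
Knizhnik--Zamolodchikov (qKZ) equations of Jimbo, Miwa and Nakayashiki
\cite{JMN}, which govern the correlation functions of the eight-vertex model.
The lack of analytic control over equations of this type was named as an
obstacle already in \cite{JS}.

The classical limit of these equations was solved by Etingof, who also
computed its monodromy \cite{E1}. As recounted in \cite{ES}, the quantum
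problem was proposed by I.~Frenkel in 1992. In \cite{E2}, twisted traces of
intertwiners were shown to obey two systems with modulus and step
interchanged, but the link with \cite{JMN} was left open. Etingof and
Schiffmann \cite{ES} treated an analogue without spectral parameter, which
points to a monodromy of face type, and put forward the Belavin case as a
next step. We do not know of a subsequent treatment. Particular solutions for
$N=2$ are given in \cite{Tak,LP}. For the \emph{dynamical} $sl_2$ equations,
solutions and monodromy were found in \cite{FTV}, and modular properties were
studied in \cite{FV2}. This led to the suggestion \cite{FHRZ} that the
$SL(3,\ZZ)$ theory of the elliptic gamma function \cite{FV1} has a
non-abelian version.

We solve the monodromy problem, and construct such a non-abelian version with
values in finite matrices. Both results come from one observation: the
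separation of three complex numbers into two periods and a step is a choice
of gauge. Theorem \ref{thm:main} states that any two admissible choices give
equivalent qKZ systems, unless a multiple of the crossing parameter is a
lattice point in the wedge between the two period planes. The basic gauge
transformation is a matrix $\Gamma(u_1,\dots,u_n)$ of size $N^n$ which
intertwines $R(p)$ with $R(p^*)$ and solves the qKZ equations for both. For
$N=n=2$ and $p^*\to0$ it reduces to the splitting functions of \cite{AAFRS}.

The proof needs neither integral formulas nor representations of quantum
affine algebras. We encode the prescribed singularities in a vector bundle on
a power of the second elliptic curve. For one variable this idea is due to
Rains \cite{Rains}, following \cite{E2,Kri}. For several variables we obtain
the bundle from Cherednik's description of qKZ equations by alcoves
\cite{Che}, letting the alcove depend on the point. The bundle is identified
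by its rigidity near $q=1$, and an irreducibility theorem carries the
identification to all non-resonant parameters.

Section \ref{sect:qkz} sets up the equations and proves their
irreducibility. The bundle is built in section \ref{sect:RH}. Section
\ref{sect:gamma} contains the main theorem, the three-term relations, and the
monodromy of the twisted equations. The untwisted equations are solved in
section \ref{sect:face}. Facts about theta functions are gathered in the
appendix.

\section{The elliptic qKZ equations\label{sect:qkz}}

\subsection{The $R$-matrix}

Fix $N,n\ge2$ and write $\e(x)=\exp(2i\pi x)$. On $V=\CC^N$ let
$g|k\rangle=\e(k/N)|k\rangle$ and $h|k\rangle=|k-1\rangle$, $k\in\ZZ_N$.
These matrices generate a subgroup $H\simeq\ZZ_N^2$ of $PGL(V)$. Let
$\Im\tau>0$ and let $I_1,I_\tau$ be generators of $H$, equal to $g,h$ unless
otherwise stated. For $\alpha\in H$, represented by a matrix, choose
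$\alpha',\alpha''\in\frac1N\ZZ$ such that
$I_1\alpha I_1^{-1}=\e(\alpha'')\alpha$ and
$I_\tau\alpha I_\tau^{-1}=\e(-\alpha')\alpha$. With the functions
$\theta,\phi$ of the appendix, the $R$-matrix \cite{Bel} is
\begin{equation}
 R(v)=\frac{1}{N\phi(v,\eta)}\sum_{\alpha\in H}\e(\alpha''v)\,
 \phi\Big(v,\frac\eta N+\alpha'+\alpha''\tau\Big)\;\alpha\otimes\alpha^{-1}.
\end{equation}
Up to normalization and a change of basis it is the matrix used in
\cite{AAFRS}, with $z^2=\e(v)$, $q^2=\e(\eta)$, $p=\e(\tau)$. We denote the
flip by $P$, and set $\check R_i=P_{i,i+1}R_{i,i+1}$,
$\eta'=(N-1)\eta/N$ and $\rho(v)=\theta(v-\eta)/\theta(v+\eta)$.

\begin{property}\label{pty:R}
The matrix $\theta(v+\eta)R(v)$ is holomorphic in $(v,\eta,\tau)$ and
commutes with $\alpha\otimes\alpha$ for $\alpha\in H$. One has $R(0)=P$,
$R|_{\eta=0}=1$, and
\begin{gather}
 R(v+1)=\Ad(I_1\otimes1)R(v),\qquad
 R(v+\tau)=\e(\eta')\Ad(I_\tau\otimes1)R(v),\label{eq:per}\\
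 R_{12}(v)R_{21}(-v)=1,\qquad \det R(v)=\rho(v)^{N(N-1)/2},\label{eq:unit}\\
 R_{12}(v)R_{13}(v+v')R_{23}(v')=R_{23}(v')R_{13}(v+v')R_{12}(v).
 \label{eq:YBE}
\end{gather}
\end{property}
These facts are classical. A proof valid for every choice of $I_1,I_\tau$ is
recalled in the appendix.

Let $W=V^{\otimes n}$, $u\in\CC^n$, $u_{ij}=u_i-u_j$, and let $\one_j$ be the
$j$-th unit vector. The qKZ equations with step $\sigma$ and twist $X\in H$
are $F(u+\sigma\one_j)=K_j(u)F(u)$, where
\begin{equation}\label{eq:K}
 K_j(u;\eta,\tau,\sigma,X)=R_{j,j-1}(u_{j,j-1}+\sigma)\cdots
 R_{j1}(u_{j1}+\sigma)\;X_j\;R_{jn}(u_{jn})\cdots R_{j,j+1}(u_{j,j+1}).
\end{equation}
By Property \ref{pty:R} they are compatible with each other, and with the
exchange relations $F(s_iu)=\check R_i(u_{i,i+1})F(u)$, where
$s_i=(i,i+1)$.

\subsection{Period lattices and wall crossing}

Let $\Lambda=\ZZ^3$, with basis $e_1,e_2,e_3$, and fix a surjective
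homomorphism $I:\Lambda\to H$. The periods and the step are encoded in a
homomorphism $\omega:\Lambda\to\CC$. Define $\kappa\in\RR^3$ by
$\Im\big(\overline{\omega(\lambda)}\,\omega(\mu)\big)=\det(\lambda,\mu,\kappa)$.
For a primitive $a\in\Lambda^*$ put $U_a=\{\omega: a(\kappa)>0\}$. On $U_a$,
the kernel of $\omega:\RR^3\to\CC$ is $\RR\kappa$.

\begin{definition}
A primitive $a\in\Lambda^*$ is admissible if $I(\ker a)=H$. A pair
$(\omega,\eta)$ is generic if $\omega(e_1),\omega(e_2),\omega(e_3),\eta$ are
linearly independent over $\QQ$.
\end{definition}

A \emph{unit} is a holomorphic scalar function without zeros, and $\doteq$
means equality up to a unit. For admissible $a$, choose a basis
$\lambda_1,\lambda_2$ of $\ker a$ with $\det(\lambda_1,\lambda_2,\cdot)=a$.
Let $R^a(v)$ be the $R$-matrix with generators $I_{\lambda_1},I_{\lambda_2}$,
evaluated at $(v,\eta,\omega(\lambda_2))/\omega(\lambda_1)$. Another basis
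changes it by a unit (see the appendix).

The group $\cG=\Lambda^n\rtimes\mathfrak S_n$ acts on $u\in\CC^n$ through
$\omega$, and on $x\in\RR^n$ through any primitive $a$. The latter action is
written $w_ax$. The group also acts projectively on $W$, by $I^{\otimes n}$
and permutations; we call this representation $\pi$. A \emph{root} is a
triple $\gamma=(i,j,\lambda)$ with $i\ne j$ and $\lambda\in\Lambda$. We set
\[
 -\gamma=(j,i,-\lambda),\qquad \gamma(u)=u_{ij}+\omega(\lambda),\qquad
 \gamma_a(x)=x_i-x_j+a(\lambda),
\]
and let $D_\gamma$ be the hypersurface $\gamma(u)=\eta$. The hyperplanes
$x_i-x_j\in\ZZ$ are the \emph{walls}. Points of $\RR^n$ are always taken off
the walls, and we fix one such point $y$ with $1>y_1>\dots>y_n>0$.

Put $R_\gamma=\Ad(I_\lambda^{-1})_i\,R^a_{ij}(\gamma(u))$. By (\ref{eq:per}),
up to a unit it depends only on the function $\gamma_a$. Given a path from
$x$ to $x'$, let $T^a(x',x)$ be the product, from right to left, of one
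factor $R_\gamma$ for each wall crossed, where $\gamma_a$ goes from positive
to negative values. We have $R_{-\gamma}=R_\gamma^{-1}$. The two ways around
an intersection of walls of codimension two agree, either by (\ref{eq:YBE})
or because the factors act on different spaces. Hence, up to a unit,
$T^a(x',x)$ does not depend on the path. The $H$-invariance of $R$ gives
\begin{equation}\label{eq:equiv}
 T^a(w_ax',w_ax)(wu)\doteq\pi(w)\,T^a(x',x)(u)\,\pi(w)^{-1}.
\end{equation}
It follows that the matrices
\begin{equation}
 K^a_w(u)=\pi(w)\,T^a(w_a^{-1}y,y)(u),\qquad w\in\cG,
\end{equation}
satisfy $K^a_{ww'}(u)\doteq K^a_w(w'u)K^a_{w'}(u)$. We call $K^a$ the
\emph{qKZ system attached to $a$}. We may take
$K^a_{s_i}=\check R^a_i(u_{i,i+1})$. Translation of the $j$-th variable by
$\lambda$ gives $(I_\lambda)_j$ if $a(\lambda)=0$. If $a(\lambda)=1$, it
gives the operator (\ref{eq:K}) built on $R^a$, with step $\omega(\lambda)$
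and twist $I_\lambda$.

Writing $[\,\cdot\,]$ for an indicator and $d=N^{n-1}(N-1)/2$, we read from
(\ref{eq:unit}) that
\begin{equation}\label{eq:divT}
 \dv\det T^a(x',x)=d\sum_\gamma
 \big([\gamma_a(x)>0]-[\gamma_a(x')>0]\big)D_\gamma .
\end{equation}
Outside the hypersurfaces occurring in this sum, $T^a(x',x)$ is holomorphic
and invertible.

\subsection{Irreducibility}

\begin{proposition}\label{prop:irr}
Let $(\omega,\eta)$ be generic.\\
(i) A meromorphic family of subspaces $U(u)\subset W$ such that
$U(wu)=K^a_w(u)U(u)$ for all $w$ is $0$ or $W$.\\
(ii) A meromorphic matrix such that $M(wu)K^a_w(u)=K^a_w(u)M(u)$ for all $w$
is a constant scalar.
\end{proposition}
\textbf{Proof:} We may assume that the periods are $1,\tau$ and the step is
$\sigma$. Let $L=\ZZ+\ZZ\tau$ and $k=\dim U$. Fix $j$, give very general
values to the $u_l$ with $l\ne j$, and let $v=u_j$. The family $U$ is
$NL$-periodic in $v$. Its Pl\"ucker vector may therefore be chosen as an
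entire function $\psi(v)$ without zeros, with
\[
 \psi(v+N)=\psi(v),\qquad \psi(v+N\tau)=C\,\e(-mv/N)\,\psi(v).
\]
Here $m\ge0$ is the degree of the Pl\"ucker map on $\CC/NL$. By hypothesis
$(\wedge^kK_j)\psi(v)=f(v)\psi(v+\sigma)$ for a meromorphic function $f$.
Its zeros and poles lie in the sets $u'_l\pm\eta+L$, where $u'_l=u_l$ for
$l>j$ and $u'_l=u_l-\sigma$ for $l<j$. Moreover
\[
 f(v+N)=f(v),\qquad f(v+N\tau)=\e\big(k(n-1)(N-1)\eta+m\sigma/N\big)f(v).
\]
Abel's theorem gives $m\sigma\in\sum_l\ZZ u'_l+\ZZ\eta+L$, which forces
$m=0$. So $U$ is independent of every $u_j$. Being stable under the
irreducible action of $H^n$, it is $0$ or $W$.

In (ii), the characteristic polynomial of $M$ has a non-discrete group of
periods in each variable, hence is constant. Apply (i) to an eigenspace.
\finproof

\section{Riemann--Hilbert splitting\label{sect:RH}}

In this section $a$ is admissible, and $b\ne\pm a$ is primitive but not
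necessarily admissible.

\subsection{Resonances}

Let $\lambda_0$ be the generator of $\ker a\cap\ker b$ for which
$a(\lambda)b(\mu)-a(\mu)b(\lambda)$ is a positive multiple of
$\det(\lambda_0,\lambda,\mu)$. All our objects are invariant under rescaling
of $(u,\omega,\eta)$, so we take as parameter space
\[
 \Omega=\{(\omega,\eta):\ \omega\in U_a\cap U_b,\ \omega(\lambda_0)=1,\
 \eta\in\CC\}.
\]
It is a product of two half-planes and a plane. On it, $\Im\omega(\lambda)$
is a positive multiple of $a(\lambda)b(\kappa)-b(\lambda)a(\kappa)$. Hence
the following products over $\lambda\in\Lambda/\ZZ\lambda_0$ converge:
\begin{equation}
 G_{ab}(v)=\frac{\prod_{b(\lambda)\ge0>a(\lambda)}
 \big(1-\e(-v-\omega(\lambda))\big)}
 {\prod_{a(\lambda)\ge0>b(\lambda)}\big(1-\e(v+\omega(\lambda))\big)},
 \qquad
 \Delta(u)=\prod_{i<j}
 \left(\frac{G_{ab}(u_{ij}-\eta)}{G_{ab}(u_{ij}+\eta)}\right)^{d}.
\end{equation}
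The function $G_{ab}$ is the elliptic gamma function of the wedge $(a,b)$
\cite{FHRZ}. We have
\begin{equation}\label{eq:divD}
 \dv\Delta=d\sum_\gamma\big([\gamma_b(y)>0]-[\gamma_a(y)>0]\big)D_\gamma .
\end{equation}

\begin{definition}
A point of $\Omega$ is resonant if $\omega(\delta)=k\eta$ for some $k\in\ZZ$
and some non-zero $\delta\in\Lambda$ with $a(\delta)b(\delta)\le0$.
\end{definition}
Generic points, and points with $\eta=0$, are not resonant.

\begin{lemma}\label{lem:finite}
Given $C>0$ and a compact subset of $\Omega$, only finitely many
$\lambda\in\Lambda$ satisfy $a(\lambda)\le C$, $b(\lambda)\ge-C$, and
$|\omega(\lambda)|\le C$ at some point of this subset.
\end{lemma}
\textbf{Proof:} Otherwise a limit of the vectors $\lambda/|\lambda|$ would be
a non-zero multiple of some $\kappa$, on which $a\le0\le b$. But $a(\kappa)$
and $b(\kappa)$ are both positive.
\finproof

Let $\Omega'$ be the complement in $\Omega$ of the hyperplanes
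$\omega(\delta)=k\eta$ with $|k|\le n$ and $a(\delta)\le0<b(\delta)$. By the
lemma they form a locally finite family. So $\Omega'$ is open and connected,
and it contains all non-resonant points.

\subsection{The bundle of regular solutions}

Let $\xi\in\CC^n\times\Omega'$. A root $\gamma$ is \emph{singular} at $\xi$
if $\xi\in D_\gamma\cup D_{-\gamma}$. For $x,z\in\RR^n$, we say that $x$ is
\emph{adapted} to $(z,\xi)$ if $\gamma_a(x)$ and $\gamma_b(z)$ have the same
sign for every root singular at $\xi$. A \emph{frame} of a locally free sheaf
is a matrix whose columns form a basis of it.

\begin{proposition}\label{prop:E}
Adapted points exist for every $(z,\xi)$. For each $z$ there is a locally
free sheaf $\cE_z$ of meromorphic $W$-valued functions on
$\CC^n\times\Omega'$ with the following properties.\\
(i) If $x$ is adapted to $(z,\xi)$, then $T^a(y,x)$ is a frame of $\cE_z$
near $\xi$.\\
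(ii) The matrix $K^a_w$ maps the stalk of $\cE_z$ at $\xi$ onto the stalk of
$\cE_{w_bz}$ at $w\xi$.\\
(iii) The local frames of $\cE_y$ have determinant $\doteq\Delta$.\\
(iv) The restriction of $\cE_z$ to $\eta=0$ is the sheaf of holomorphic
$W$-valued functions, and there $K^a_w\doteq\pi(w)$.
\end{proposition}
\textbf{Proof:} Let $m_{ij}$ be the least value of $a(\lambda)$ over the
singular roots $\gamma=(i,j,\lambda)$ with $\gamma_b(z)>0$. It exists by
Lemma \ref{lem:finite}; we take $m_{ij}=+\infty$ if there is no such root.
The set of singular roots is stable under $\gamma\to-\gamma$, so $x$ is
adapted exactly when
\[
 x_j-x_i<m_{ij}\qquad\text{for all } i\ne j.
\]
Such a system has a non-empty open set of solutions as soon as the sum of the
$m_{ij}$ along every simple cycle is positive. Take a cycle with finite
$m_{ij}$, choose roots realizing them, and let $\delta$ be the sum of their
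vectors $\lambda$. Summing $\gamma_b(z)$ gives $b(\delta)>0$. Summing
$\gamma(u)$ gives $\omega(\delta)=k\eta$ with $|k|\le n$. By the definition
of $\Omega'$ we get $a(\delta)>0$, as required.

If $x$ and $x'$ are both adapted, no singular root separates them, so
$T^a(x',x)$ is holomorphic and invertible at $\xi$. The stalk generated by
$T^a(y,x)$ is thus independent of $x$. By Lemma \ref{lem:finite}, the
hypersurfaces $D_\gamma$ with $\gamma_a(x)\gamma_b(z)<0$ form a locally
finite family. Hence $x$ remains adapted near $\xi$, and the stalks form a
locally free sheaf satisfying (i).

If $x$ is adapted to $(z,\xi)$, then $w_ax$ is adapted to $(w_bz,w\xi)$. By
(\ref{eq:equiv}),
\[
 K^a_w(u)\,T^a(y,x)(u)\doteq T^a(y,w_ax)(wu)\,\pi(w),
\]
which is (ii). Comparing (\ref{eq:divT}) with (\ref{eq:divD}) gives (iii).
Finally, (iv) holds because $R|_{\eta=0}=1$.
\finproof

Let $\cG_b\subset\cG$ be the stabilizer of the alcove of $y$ for the action
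through $b$. By (ii) it preserves $\cE_y$. It contains the normal subgroup
$(\ker b)^n$, as well as an element acting by
$x\mapsto(x_2,\dots,x_n,x_1-1)$. Therefore $\cG_b$ and the $s_i$ generate
$\cG$.

\begin{lemma}\label{lem:pole}
Let $B$ be open in $\Omega'$, or in a slice of $\Omega'$ on which $\omega$ is
fixed and injective. Let $\Gamma$ be a frame of $\cE_y$ on $\CC^n\times B$.
Then
\begin{equation}\label{eq:S}
 S(u)=\Gamma(s_iu)^{-1}\,\check R^a_i(u_{i,i+1})\,\Gamma(u)
\end{equation}
is holomorphic except for at most simple poles along
$u_{i,i+1}+\eta\in\omega(\ker b)$. It equals $1$ on $u_i=u_{i+1}$.
\end{lemma}
\textbf{Proof:} We have $S=\Gamma'^{-1}\Gamma$, where
$\Gamma'=(\check R^a_i)^{-1}\Gamma(s_iu)$ is a frame of $\cE_{s_iy}$. The two
sheaves can differ only along $D_{\pm\gamma}$, with $\gamma=(i,i+1,\lambda)$
and $\lambda\in\ker b$. Distinct roots give distinct hypersurfaces in
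$\CC^n\times B$. So, at a very general point of $D_{\pm\gamma}$, the only
singular roots are $\pm\gamma$. There we take adapted points $x,x'$ in
adjacent alcoves, with $\gamma_a(x)>0>\gamma_a(x')$. This gives
$S=A'R_\gamma A$ with $A,A'$ holomorphic and invertible. Since the polar set
of $S$ is a hypersurface, the first claim follows. The second comes from
$R(0)=P$.
\finproof

\subsection{Continuation in the parameters}

The quotient of $\CC^n\times\Omega'$ by $(\ker b)^n$ is a family of compact
complex tori over $\Omega'$. We need three facts about such families. Recall
that a line bundle on a torus, defined by a non-trivial unitary character of
the lattice, has no cohomology.

\begin{lemma}\label{lem:rigid}
Consider a holomorphic family of $PGL(W)$-bundles or of vector bundles on a
fixed torus, parametrized by small $\eta$ and unitary flat at $\eta=0$.\\
(i) If the adjoint bundle at $\eta=0$ is a sum of non-trivial flat line
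bundles, the family is trivial.\\
(ii) If the vector bundle at $\eta=0$ is a sum of distinct flat line bundles,
this decomposition extends to the family, with constant multipliers depending
holomorphically on $\eta$.
\end{lemma}
\textbf{Proof:} We use Kuranishi's normal form \cite[Ch.~VII]{Kob}. After a
gauge transformation holomorphic in $\eta$, the family is given by
$\bar\partial+A$, where $A$ is the unique small solution of
$A=A^0-\bar\partial^*\mathsf G(A\wedge A)$. Here $A^0$ is harmonic and
$\mathsf G$ is the Green operator. In case (i), $A^0=0$. In case (ii), $A^0$
is constant and diagonal. In both cases $A^0\wedge A^0=0$, so $A=A^0$.
\finproof

\begin{lemma}\label{lem:line}
Let $\cV$ be a vector bundle on the family of tori. Assume that its spaces of
sections on the fibres have dimension one for $\eta=0$. Assume also that, for
each injective $\omega$, they are non-zero for small $\eta$. Then the direct
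image of $\cV$ is a line bundle on $\Omega'$. Its local generators are
non-zero on the fibres over $\eta=0$, and over a dense open subset of any
hypersurface.
\end{lemma}
\textbf{Proof:} We use Grauert's coherence, semicontinuity and base change
theorems \cite[Ch.~III]{BS}. The locus $h^0\ge1$ is analytic, so by the
hypothesis it is all of $\Omega'$. Thus $h^0=1$ near $\eta=0$, where the
direct image is a line bundle with fibre $H^0$. On the whole of $\Omega'$ the
direct image is coherent and torsion free, and its sections extend across
codimension two. It is therefore reflexive of rank one, hence a line bundle
\cite[Ch.~II, \S1.1]{OSS}. A generator vanishing on the fibres over an open
piece of a hypersurface would be divisible by a local equation of that piece,
which is absurd.
\finproof

\begin{lemma}\label{lem:Z}
Let $Z\subset\Omega'$ be a closed analytic hypersurface disjoint from
$\eta=0$. If a dense open subset of $Z$ contains no generic point, then every
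point of $Z$ is resonant.
\end{lemma}
\textbf{Proof:} By Baire's theorem, each irreducible component of $Z$ lies in
a hyperplane $\Pi=\{\omega(\delta)=k\eta\}$ with $(\delta,k)\ne0$. As
$\Omega$ is convex, $\Pi\cap\Omega'$ is connected, so it equals this
component. Hence $\Pi$ does not meet $\eta=0$ in $\Omega$, and in particular
$\delta\ne0$. If $a(\delta)b(\delta)>0$, there is an $\omega$ in our domain
with $\kappa\in\RR\delta$, and then $(\omega,0)\in\Pi$. Therefore
$a(\delta)b(\delta)\le0$.
\finproof

\section{Matrix elliptic gamma functions\label{sect:gamma}}

\subsection{Change of elliptic curve}

\begin{theorem}\label{thm:main}
Let $a$ and $b\ne\pm a$ be admissible. There is a connected open set
$\Omega^\circ\subset\Omega$ containing all non-resonant points, and a
meromorphic ${\rm End}(W)$-valued function $\Gamma_{ab}$ on
$\CC^n\times\Omega^\circ$, defined up to an $N^n$-th root of unity, such that
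\begin{equation}\label{eq:main}
 \Gamma_{ab}(wu)\,K^b_w(u)\doteq K^a_w(u)\,\Gamma_{ab}(u)\quad(w\in\cG),
 \qquad \det\Gamma_{ab}=\Delta,\qquad \Gamma_{ab}|_{\eta=0}=1 .
\end{equation}
It is holomorphic and invertible outside the hypersurfaces $D_\gamma$ with
$\gamma_a(y)\gamma_b(y)<0$.
\end{theorem}
\textbf{Proof:} \emph{Normalization.} By (\ref{eq:divT}) and (\ref{eq:divD}),
the function
\[
 \frac{\Delta(u)\det K^a_w(u)}{\Delta(wu)\det K^b_w(u)}
\]
is a unit on the simply connected domain $\CC^n\times\Omega$. Let $c_w$ be an
$N^n$-th root of it. For a matrix function $\Gamma$, define
\[
 (w^*\Gamma)(u)=c_w(u)\,K^a_w(u)^{-1}\,\Gamma(wu)\,K^b_w(u).
\]
We choose the root so that $w^*1=1$ at $\eta=0$. Then
\begin{equation}\label{eq:detw}
 \det(w^*\Gamma)/\Delta=(\det\Gamma/\Delta)\circ w .
\end{equation}
The operators $w'^*w^*$ and $(ww')^*$ differ by a unit. By (\ref{eq:detw})
this unit is a root of unity, and it is $1$ at $\eta=0$. So we have a true
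action of $\cG$. The matrices with columns in $\cE_y$ form a locally free
sheaf preserved by $\cG_b$, since $K^b_w\doteq\pi(w)$ for $w\in\cG_b$. This
sheaf descends to a vector bundle $\cV$ on the family of tori.

\emph{Small $\eta$.} Fix $\omega$. The frames of $\cE_y$ modulo scalars
descend to a family of $PGL(W)$-bundles on the torus. At $\eta=0$ this is the
flat bundle with holonomy $\pi$. Since $b$ is admissible, $(\ker b)^n$ acts
on the matrices $\alpha_1\otimes\dots\otimes\alpha_n$, $\alpha_j\in H$, by
distinct characters. Thus $\cV$ has only the scalar sections at $\eta=0$, and
Lemma \ref{lem:rigid}(i) applies. For small $\eta$ it provides a frame
$\Gamma$ on $\CC^n$, equal to $1$ at $\eta=0$, with $w^*\Gamma\doteq\Gamma$
for $w\in(\ker b)^n$. We scale it so that $\det\Gamma=\Delta$. The units then
become roots of unity, equal to $1$ by continuity. So $\Gamma$ is a section
of $\cV$.

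\emph{Continuation.} By Lemma \ref{lem:line}, the direct image $\cF$ of $\cV$
is a line bundle. From now on $\Gamma$ is a local generator of $\cF$. The
function $f=\det\Gamma/\Delta$ is holomorphic on the family of tori, so it
depends on the parameters only. Its zeros define a hypersurface $Z$, possibly
empty, which is disjoint from $\eta=0$. Over
$\Omega^\circ=\Omega'\setminus Z$, the matrix $\Gamma$ is a frame of $\cE_y$.
An element $w\in\cG_b$ acts on $\cF$ by a holomorphic function. By
(\ref{eq:detw}) this function is a root of unity, and it is $1$ at $\eta=0$.
Hence $w^*\Gamma=\Gamma$.

\emph{Reflections.} Work over $\Omega^\circ$. Put $v=u_{i,i+1}$ and
$M=(s_i^*\Gamma)^{-1}\Gamma$. With the notation (\ref{eq:S}),
\[
 R^b_{i,i+1}(v)\,M=c_{s_i}^{-1}\,P_{i,i+1}\,S .
\]
Both $\Gamma$ and $s_i^*\Gamma$ are invariant under $(\ker b)^n$, so
$M(wu)=\pi(w)M(u)\pi(w)^{-1}$ on this subgroup. On $v=0$, the function
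$c_{s_i}$ is a root of unity, hence equal to $1$. Thus $M=1$ for $v=0$, and
so for all $v\in\omega(\ker b)$. Rescale this lattice to the form
$\ZZ+\ZZ\tau$ and use the corresponding $\phi$. By Lemma \ref{lem:pole},
\[
 Y=\phi(v,\eta)\,R^b_{i,i+1}(v)\,(M-1)
\]
is entire in $u_i$ for generic parameters. It obeys (\ref{eq:Y}) in the
$i$-th space, with $t=\eta/N$, and therefore vanishes. So
$s_i^*\Gamma=\Gamma$. We conclude that $\Gamma$ is invariant under all of
$\cG$. By continuity this also holds over $Z$.

\emph{The exceptional set.} Over a dense open subset of $Z$, the matrix
$\Gamma$ is non-zero and has zero determinant. Its image is then a proper
non-zero invariant family of subspaces, so the parameters are not generic, by
Proposition \ref{prop:irr}. Lemma \ref{lem:Z} shows that $Z$ consists of
resonant points.

We take $\Gamma_{ab}=f^{-1/N^n}\Gamma$. Outside the stated hypersurfaces, $y$
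is adapted to $(y,\xi)$, which gives the last assertion.
\finproof

\subsection{Three-term relations}

Let $a,b,c$ be pairwise non-proportional. By \cite{FHRZ}, on
$U_a\cap U_b\cap U_c$ one has
$G_{ab}(v)G_{bc}(v)G_{ca}(v)=\exp Q(v)$, where $Q$ is an explicit polynomial
in $v$ of degree at most three. Each factor is extended here by homogeneity.

\begin{theorem}\label{thm:three}
The conditions (\ref{eq:main}) determine $\Gamma_{ab}$. Let $a,b,c$ be
admissible, and let the parameters be non-resonant for the three pairs. Then,
up to $N^n$-th roots of unity, $\Gamma_{ab}\Gamma_{ba}=1$ and
\begin{equation}
 \Gamma_{ab}\,\Gamma_{bc}\,\Gamma_{ca}=\exp\Psi,\qquad
 \Psi=\frac{N-1}{2N}\sum_{i<j}\big(Q(u_{ij}-\eta)-Q(u_{ij}+\eta)\big).
\end{equation}
\end{theorem}
\textbf{Proof:} Fix an injective $\omega$ and let $\eta$ be small. The matrix
$M=\exp(-\Psi)\Gamma_{ab}\Gamma_{bc}\Gamma_{ca}$ has determinant one, equals
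$1$ at $\eta=0$, and satisfies $M(wu)K^a_w\doteq K^a_wM(u)$. Taking
determinants shows that the unit is a root of unity, hence $1$. By
Proposition \ref{prop:irr}(ii), $M$ is a constant scalar for generic $\eta$,
so $M=1$. For fixed $\omega$ the excluded values of $\eta$ form a closed
countable set, so the identity continues to all other $\eta$. It extends to
all $\omega$ by continuity. The same argument applies to
$\Gamma_{ab}\Gamma_{ba}$, and to the ratio of two solutions of
(\ref{eq:main}).
\finproof

\subsection{The two nomes $p$ and $p^*$\label{sect:two}}

Let $\omega$ and $I$ take the values $(1,\tau,\tau^*)$ and $(g,h,h)$ on
$e_1,e_2,e_3$, and let $a=e_3^*$, $b=-e_2^*$. The domain is
$\Im\tau>0$, $\Im\tau^*>0$. A star denotes the replacement of $\tau$ by
$\tau^*$. For $\eta\ne0$, non-resonance means
\begin{equation}\label{eq:NR}
 q^{2m}\ne p^{\,j}p^{*k}\qquad\text{for all integers }m\ne0,\ j\ge0,\ k\ge0 .
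\end{equation}
Write $\Gamma(u;\eta,\tau,\tau^*)$ for $\Gamma_{ab}$, and put
$\nu_j=\frac{N-1}{2N}(n+1-2j)$.

\begin{theorem}\label{thm:two}
Under (\ref{eq:NR}), and with $\sigma=\tau^*-\tau$, one has
\begin{align}
 \Gamma(s_iu)\,\check R^*_i(u_{i,i+1})&=\check R_i(u_{i,i+1})\,\Gamma(u),
 \label{eq:RLL}\\
 \Gamma(u+\one_j)\,g_j&=g_j\,\Gamma(u),\label{eq:one}\\
 \Gamma(u+\tau^*\one_j)\,h_j
 &=\e(\nu_j\eta)\,K_j(u;\eta,\tau,\tau^*,h)\,\Gamma(u),\label{eq:sol}\\
 \Gamma(u-\tau\one_j)\,K_j(u;\eta,\tau^*,-\tau,h^{-1})
 &=\e(\nu_j\eta)\,h_j^{-1}\,\Gamma(u),\label{eq:dual}\\
 \Gamma(u+\sigma\one_j)\,K_j(u;\eta,\tau^*,\sigma,1)
 &=K_j(u;\eta,\tau,\sigma,1)\,\Gamma(u).\label{eq:heat}
\end{align}
\end{theorem}
\textbf{Proof:} Up to units, these are (\ref{eq:main}) for $s_i$ and for the
translations by $e_1$, $e_3$, $-e_2$ and $e_3-e_2$. Here
$G_{ab}(v)=(p^*\e(-v);p,p^*)_\infty/(p\,\e(v);p,p^*)_\infty$. So
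$J(v)=G_{ab}(v-\eta)/G_{ab}(v+\eta)$ is $1$-periodic and satisfies
\begin{equation}\label{eq:J}
 \frac{J(-v)}{J(v)}=\frac{\rho(v)}{\rho^*(v)},\qquad
 \frac{J(v+\tau^*)}{J(v)}=\e(\eta)\rho(v),\qquad
 \frac{J(v-\tau)}{J(v)}=\frac{\e(\eta)}{\rho^*(v)} .
\end{equation}
Together with $\rho(-v)=1/\rho(v)$ and $\rho(v+\tau)=\e(2\eta)\rho(v)$, this
shows that the two sides of each equation have the same determinant. The
units are therefore roots of unity, and they equal $1$ at $\eta=0$.
\finproof

By (\ref{eq:sol}), the matrix
\[
 \Gamma(u)\prod_j\exp\Big(\frac{u_j}{\tau^*}
 \big(\log h_j-2i\pi\nu_j\eta\big)\Big)
\]
is a fundamental solution of the qKZ equations with modulus $\tau$, step
$\tau^*$ and twist $h$. Its monodromy is given by (\ref{eq:RLL}),
(\ref{eq:one}) and (\ref{eq:dual}), that is, by the Baxter--Belavin matrix of
modulus $\tau^*$.

Equation (\ref{eq:heat}) says that the untwisted equations do not change when
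the step is added to the modulus. When $p$ and $q$ are multiplicatively
independent, this includes the rational steps $\sigma\in\QQ\eta$ of lattice
models.

To write the modular relation, take $I=(g,h,(gh)^{-1})$ and
$\omega=(\omega_1,\omega_2,\omega_3)$, with $\omega_2/\omega_1$,
$\omega_3/\omega_2$ and $\omega_1/\omega_3$ in the upper half-plane. Passing
to the basis $(e_1,-e_1-e_3,e_2)$ identifies $\Gamma_{e_2^*e_3^*}$ with
\[
 B(\omega_1,\omega_2,\omega_3)=\Gamma\Big(\frac u{\omega_1};
 \frac\eta{\omega_1},\,-1-\frac{\omega_3}{\omega_1},\,
 \frac{\omega_2}{\omega_1}\Big).
\]
Let $C$ be the $n$-th tensor power of a matrix conjugating $(g,h)$ into
$(h,(gh)^{-1})$ in $PGL(V)$. Theorem \ref{thm:three} becomes
\begin{equation}
 B(\omega_1,\omega_2,\omega_3)\;C\;B(\omega_2,\omega_3,\omega_1)\;C\;
 B(\omega_3,\omega_1,\omega_2)\;C^{-2}=\exp\Psi .
\end{equation}
This is a matrix form of the modular equation of \cite{FV1}.

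Theorem \ref{thm:main} does not require $\omega$ to be injective. This gives
an elliptic counterpart of the isospectrality at roots of unity proved in the
trigonometric setting in \cite{KS}.

\begin{corollary}
Let $m\ge2$, $\eta\notin\QQ+\QQ\tau$ and $K_j(u)=K_j(u;\eta,\tau,1/m,1)$. The
operators
\[
 g_j^{-1}K_j\big(u+\tfrac{m-1}m\one_j\big)\cdots
 K_j\big(u+\tfrac1m\one_j\big)K_j(u),\qquad j=1,\dots,n,
\]
are conjugate, by a single meromorphic matrix, to the operators
$K_j(mu;m\eta,m\tau,0,g^{-1})$. The latter are values of the transfer matrix
of the inhomogeneous Baxter--Belavin model of modulus $m\tau$.
\end{corollary}
\textbf{Proof:} Take $\omega=(1,\tau,1/m)$, $I=(g,h,1)$, $a=e_3^*$ and
$b=(m-1)e_1^*+e_3^*$. These parameters are non-resonant. The basis
$(e_1-(m-1)e_3,e_2)$ of $\ker b$ has periods $(1/m,\tau)$ and images $(g,h)$
in $H$. The vector $\delta=me_3-e_1$ has $\omega(\delta)=0$, $b(\delta)=1$
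and $I_\delta=g^{-1}$. Apply (\ref{eq:main}) to the translation of $u_j$ by
$\delta$. The two operators have the same determinant, because
$\prod_{k=0}^{m-1}\theta(v+k/m|\tau)$ is proportional to $\theta(mv|m\tau)$.
So the unit is $1$, as before.
\finproof

\subsection{Example: $N=n=2$}

Put $z=\e(u_{12}/2)$ and, for $\eps=0,1$,
\[
 G_\eps(z)=\prod_{\substack{j\ge0,\ k\ge1\\ j+k\equiv\eps\ (2)}}
 \frac{1-p^{j/2}p^{*k/2}z^{-1}}{1-p^{k/2}p^{*j/2}z}.
\]
The vectors $(g^mh^\eps\otimes1)(|01\rangle-|10\rangle)$ diagonalize $R$ and
$R^*$. Shifting the indices of the products, one checks that
(\ref{eq:RLL})--(\ref{eq:dual}) are solved by the matrix with eigenvalues
\[
 q^{1/4-\eps/2}\;\frac{G_\eps\big((-1)^mz/q\big)}{G_\eps\big((-1)^mzq\big)}
\]
on these vectors. Its determinant is $\Delta$, so it is $\Gamma$. As
$p^*\to0$, the eigenvalues tend to the functions $\alpha^\pm(z)$ and
$\beta^\pm(z)/(1\pm qz)$ of \cite{AAFRS}, up to constants and their common
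normalization factor.

\section{The untwisted equations\label{sect:face}}

We now solve the equations with $K_j=K_j(u;\eta,\tau,\sigma,1)$ and
$\Im\sigma>0$. We keep $a$ and $b$ as in section \ref{sect:two}, with
$\tau^*=\sigma$, but take $I=(g,h,1)$. Thus $b$ is no longer admissible. In
this section $\phi$ and $\wp$ have modulus $\sigma$.

For $\eps\in\{0,\dots,N-1\}^n\simeq\ZZ_N^n$, and with $\{\cdot\}$ the
fractional part, put
\begin{equation}\label{eq:mu}
 \mu_j(\eps)=\eta\sum_{l<j}\Big\{\frac{\eps_j-\eps_l}N\Big\}
 -\eta\sum_{l>j}\Big\{\frac{\eps_l-\eps_j}N\Big\},\qquad
 \ell_j(\eps)=\mu_j(\eps)-j\eta-\frac{\eps_j\sigma}N .
\end{equation}
Let $\varpi\in\cG_b$ be the rotation $\varpi u=(u_2,\dots,u_n,u_1+\tau)$. We
set $\varpi\eps=(\eps_2,\dots,\eps_n,\eps_1-1)$ and
$K_\varpi=h_n\check R_{n-1}(u_{1n})\cdots\check R_1(u_{12})$.

\begin{theorem}\label{thm:face}
Assume (\ref{eq:NR}) with $p^*=\e(\sigma)$. There are meromorphic $W$-valued
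functions $\Gamma_\eps(u)$ which form a basis outside the hypersurfaces of
Theorem \ref{thm:main}, and satisfy
\begin{gather}
 K_j\Gamma_\eps(u)=\e(\mu_j(\eps))\,\Gamma_\eps(u+\sigma\one_j),\qquad
 g_j\Gamma_\eps(u)=\e(\eps_j/N)\,\Gamma_\eps(u+\one_j),\label{eq:F1}\\
 K_\varpi\Gamma_\eps(u)=\e(-\nu_1\eta)\,\Gamma_{\varpi\eps}(\varpi u).
 \label{eq:F2}
\end{gather}
Let $v=u_{i,i+1}$, $k=\eps_{i+1}-\eps_i$ and
$t=\ell_i(\eps)-\ell_{i+1}(\eps)$. If $k=0$, then
$\check R_i(v)\Gamma_\eps(u)=\Gamma_\eps(s_iu)$. Otherwise
\begin{equation}\label{eq:F3}
 \check R_i(v)\Gamma_\eps(u)=\frac{\e(kv/N)\,\phi(v,t)}{\phi(v,\eta)}\,
 \Gamma_\eps(s_iu)+\frac{\sqrt{\wp(\eta)-\wp(t)}}{\phi(v,\eta)}\,
 \Gamma_{s_i\eps}(s_iu).
\end{equation}
The square roots are continued along a common path from their branches
$\sim1/\eta$ at $\eta=0$.
\end{theorem}
Thus the $N^n$ functions $\e\big(\sum_j\mu_j(\eps)u_j/\sigma\big)\Gamma_\eps(u)$
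form a complete set of solutions. Up to the factor $\e(kv/N)$, the
coefficients in (\ref{eq:F3}) are the $A^{(1)}_{N-1}$ face weights
\cite{JMO} of modulus $\sigma$.

\textbf{Proof:} \emph{Small $\eta$.} The operators $g_j$ and $K_j$ define a
true action of $(\ker b)^n$, so $\cE_y$ descends to the family of tori. At
$\eta=0$ it is a sum of distinct flat line bundles, indexed by $\eps$. Fix an
injective $\omega$ and let $\eta$ be small. Lemma \ref{lem:rigid}(ii) gives a
frame $\Gamma=(\Gamma_\eps)$, equal to $1$ at $\eta=0$, which obeys
(\ref{eq:F1}) for some holomorphic functions $\mu_j(\eps)$ vanishing at
$\eta=0$. They are still to be determined.

We use the following case of Lemma \ref{lem:A}. A non-zero entire function
with multipliers $\e(m/N)$ and $\e(\mu)$ under $1$ and $\sigma$, where $\mu$
is small, is constant, and then $m\equiv0$ modulo $N$ and $\mu=0$.

Under the shifts of $u_j$ by $1$ and $\sigma$, the entry $S_{\eps'\eps}$ of
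(\ref{eq:S}) has the multipliers
\[
 \e\big((\eps'_{s_i(j)}-\eps_j)/N\big),\qquad
 \e\big(\mu_{s_i(j)}(\eps')-\mu_j(\eps)\big).
\]
By Lemma \ref{lem:pole}, it is entire in the directions $\one_j$ for
$j\ne i,i+1$, and in the direction $\one_i+\one_{i+1}$. So a non-zero entry
depends only on $v$, and has trivial multipliers in those directions. If
$\eps'\ne\eps$, the entry vanishes at $v=0$. Then $\phi(v,\eta)S_{\eps'\eps}$
is entire, hence constant, and it vanishes unless $\eps'=s_i\eps$. For
$k\ne0$, denote the remaining constant by $\beta_i(\eps)$. It is non-zero
because $S=P_{i,i+1}$ at $\eta=0$. The triviality of its multipliers reads
\begin{equation}\label{eq:mu1}
 \mu_{s_i(j)}(s_i\eps)=\mu_j(\eps)+(s_i(j)-j)\,\eta\qquad(k\ne0).
\end{equation}
The function $\phi(v,\eta)S_{\eps\eps}$ has simple poles on the lattice only,
with residue $1$ at $v=0$. Its multipliers identify it as
$\e(kv/N)\phi(v,t)$, with $t=k\sigma/N+\mu_i(\eps)-\mu_{i+1}(\eps)+\eta$.

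Now use $S(s_iu)S(u)=1$ and (\ref{eq:wp}). For $k\ne0$ we get
\begin{equation}\label{eq:bb}
 \beta_i(\eps)\,\beta_i(s_i\eps)=\wp(\eta)-\wp(t).
\end{equation}
For $k=0$ we get $t=\pm\eta$, and the limit $\eta\to0$ selects $t=\eta$.
Hence
\begin{equation}\label{eq:mu2}
 S_{\eps\eps}=1,\qquad \mu_i(\eps)=\mu_{i+1}(\eps)\qquad(k=0).
\end{equation}

Since $\varpi\in\cG_b$, the matrix $\Gamma(\varpi u)^{-1}K_\varpi\Gamma(u)$ is
entire. By (\ref{eq:per}),
$K_l(u+\tau\one_n)=\e((n\delta_{ln}-1)\eta')\,h_nK_l(u)h_n^{-1}$, so its
entries again have constant multipliers. It follows that
$K_\varpi\Gamma_\eps(u)=\beta_0(\eps)\Gamma_{\varpi\eps}(\varpi u)$ with
non-zero constants $\beta_0(\eps)$, and that, with indices modulo $n$,
\begin{equation}\label{eq:mu3}
 \mu_{j-1}(\varpi\eps)=\mu_j(\eps)+(n\delta_{j1}-1)\,\eta' .
\end{equation}
Finally $\det\Gamma/\Delta$ is entire. By (\ref{eq:J}) it is constant, and
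$\sum_\eps\mu_j(\eps)=-N^n\nu_j\eta$.

The expression (\ref{eq:mu}) satisfies this last relation. It also satisfies
(\ref{eq:mu1}), (\ref{eq:mu2}) and (\ref{eq:mu3}), because
$\{k/N\}+\{-k/N\}=1$ for $k\not\equiv0$ and
$\{k/N\}+\{(-k-1)/N\}=(N-1)/N$ for all $k$. The $s_i$ and $\varpi$ act
transitively on the pairs $(j,\eps)$, so these relations have only one
solution. This proves (\ref{eq:mu}).

\emph{Normalization.} To the move $\eps\to s_i\eps$ attach the number
$\beta_i(\eps)/\sqrt{\wp(\eta)-\wp(t)}$ if $k\ne0$, and $1$ if $k=0$. To the
move $\eps\to\varpi\eps$ attach $\beta_0(\eps)$. We claim that this defines a
cocycle for the action of $\ZZ^n\rtimes\mathfrak S_n$ on $\ZZ_N^n$. This
group is presented by the Coxeter relations together with
$\varpi s_{i+1}=s_i\varpi$ and $\varpi^2s_1=s_{n-1}\varpi^2$, and the
matrices $\check R_i$, $K_\varpi$ obey these relations exactly.

The relation $s_i^2=1$ is (\ref{eq:bb}). It implies the braid relation
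whenever two of the three letters involved coincide. In the other cases,
compare the coefficients of the term in which all exchanges of distinct
letters are performed. By (\ref{eq:mu1}), such an exchange permutes the
$\ell_j$. By (\ref{eq:mu3}), the rotations preserve the relevant differences
of the $\ell_j$ modulo $\sigma$. So the same square roots occur on both
sides, and the claim follows.

The action is transitive, and the stabilizer of $\eps=0$ is
$(N\ZZ)^n\rtimes\mathfrak S_n$. On it the cocycle is a character trivial on
$\mathfrak S_n$, hence depends only on the total degree in $\varpi$. We can
therefore rescale the $\Gamma_\eps$ so that (\ref{eq:F3}) holds and all
$\beta_0(\eps)$ equal one number $\chi$, with $\chi=1$ at $\eta=0$. By
(\ref{eq:J}), $J(-v-\tau)=\e(\eta)\rho(v)J(v)$. Taking determinants gives
$\chi=\e(-\nu_1\eta)$, which is (\ref{eq:F2}).

\emph{Continuation.} With $\mu_j$ given by (\ref{eq:mu}), the solutions of
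(\ref{eq:F1}) in $\cE_y$ are the sections of a vector bundle on the family of
tori. Lemma \ref{lem:line} applies to it for each $\eps$. Take local
generators $\Gamma_\eps$ of the direct images. As before,
$\det\Gamma/\Delta$ depends only on the parameters, and vanishes on a
hypersurface $Z$ disjoint from $\eta=0$.

By analytic continuation, $K_\varpi\Gamma_\eps(u)$ is everywhere proportional
to $\Gamma_{\varpi\eps}(\varpi u)$, and the relation for $k=0$ persists.
Likewise, the left side of (\ref{eq:F3}) minus the first term on the right is
proportional to $\Gamma_{s_i\eps}(s_iu)$. At a generic point where no
$\Gamma_\eps$ vanishes, their span is therefore invariant under $\cG$, and
equals $W$ by Proposition \ref{prop:irr}. Lemmas \ref{lem:line} and
\ref{lem:Z} show that $Z$ consists of resonant points.

For $\eta\ne0$ and $k\ne0$, the zeros and poles of $\wp(\eta)-\wp(t)$ are
resonant as well. The cocycle identities, and the character of the
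stabilizer, are analytic in the parameters and independent of the choice of
generators. So the above rescaling can be performed at every non-resonant
point.
\finproof

\section{Conclusion}

Off the resonances, the Baxter--Belavin qKZ system belongs to the lattice
$\Lambda$ with its data $(\omega,I,\eta)$, and not to any one elliptic curve.
The exchange of modulus and step, the shift of the modulus by the step, the
modular relation and the isogeny at torsion steps are all instances of
Theorem \ref{thm:main}.

Several questions are not settled here. We have characterized $\Gamma$, with
its singularities and determinant, but we give a closed formula only for
$N=n=2$. Nor have we written the solutions as traces of vertex operators, as
envisaged in \cite{ES}. We do not know which resonances are true
obstructions. In particular, Theorem \ref{thm:face} excludes
$\sigma\in\QQ\eta$, although (\ref{eq:heat}) does not.

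Finally, (\ref{eq:RLL}) has the form of the defining relation of
$\cA_{q,p}(\widehat{gl}_N)$ at arbitrary central charge. The surfaces
${\cal P}^{(N)}_{\ell\ell'}$ of \cite{AAFRS} with $\ell\ell'\le0$ are among
the resonances excluded by (\ref{eq:NR}). It would be interesting to relate
the behaviour of $\Gamma$ near them to the Sugawara operators.

\appendix
\section{Theta functions and the $R$-matrix}

Let $\theta(v)=\theta(v|\tau)$ be the odd Jacobi theta function with
$\theta'(0)=1$. It is proportional to
$\e(-v/2)(\e(v);p)_\infty(p\,\e(-v);p)_\infty$, where
$(x;p_1,\dots,p_m)_\infty=\prod_{k_i\ge0}(1-xp_1^{k_1}\cdots p_m^{k_m})$. The
function $\phi(v,t)=\theta(v+t)/(\theta(v)\theta(t))$ is $1$-periodic in $v$
and has multiplier $\e(-t)$ under $v\to v+\tau$. With $\wp$ the Weierstrass
function of $L=\ZZ+\ZZ\tau$,
\begin{equation}\label{eq:wp}
 \phi(v,t)\phi(-v,t)=\wp(t)-\wp(v),\qquad
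 \sum_{x\in\frac1NL/L}\wp(t+x)=N^2\wp(Nt).
\end{equation}

\begin{lemma}\label{lem:A}
A non-zero entire function with multipliers $\e(x)$, $\e(x')$ under $1$,
$\tau$ is proportional to $\e((x+k)v)$, where $k\in\ZZ$ and
$x'\in(x+k)\tau+\ZZ$. In particular, if $Nt\notin L$, an entire matrix
function such that
\begin{equation}\label{eq:Y}
 Y(v+1)=\Ad(I_1\otimes1)Y(v),\qquad
 Y(v+\tau)=\e(-t)\Ad(I_\tau\otimes1)Y(v)
\end{equation}
is zero.
\end{lemma}
\textbf{Proof:} For the first claim, multiply by $\e(-xv)$ and expand in a
Fourier series. For the second, expand the first tensor factor in the basis
$H$.
\finproof

Put $r(v)=\phi(v,\eta)R(v)$. It satisfies (\ref{eq:Y}) with $t=\eta/N$. It
has simple poles on $L$, and its residue at $0$ is
$\frac1N\sum\alpha\otimes\alpha^{-1}=P$. By the lemma, these properties
characterize it. For a lattice with oriented basis $\omega_1,\omega_2$, the
scalar multipliers become $\e(-\eta\,l(\lambda)/N)$, where $l$ is the real
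linear function with $l(\omega_1)=0$ and $l(\omega_2)=1/\omega_1$. The
antilinear part of $l$ depends only on the area. Hence a change of oriented
basis multiplies $r$ and $\phi$, normalized by their residues, by factors
$\exp({\rm const}\cdot\eta v)$. The same is then true of $R$.

\textbf{Proof of Property \ref{pty:R}:} Only (\ref{eq:unit}) and
(\ref{eq:YBE}) are not immediate, and we may take $\eta$ generic. The product
$r_{12}(v)r_{21}(-v)$ is $-v^{-2}+O(1)$ at $0$, and obeys (\ref{eq:Y}) with
$t=0$. Adding $\wp(v)$ therefore gives a constant. This constant commutes
with $H\times H$, so it is a scalar. Taking the trace and using
(\ref{eq:wp}), we find $r_{12}(v)r_{21}(-v)=\wp(\eta)-\wp(v)$, which is
unitarity.

The difference of the two sides of (\ref{eq:YBE}), written for $r$, has no
residue at $v=0$. By unitarity it has none at $v=-v'$. It obeys (\ref{eq:Y})
with $t=2\eta/N$, so it vanishes.

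Let $m$ be the order of $\det R$ along $v=\eta$. By unitarity,
$\rho^{-m}\det R$ is entire in $v$, with multipliers $1$ and
$\e((N(N-1)-2m)\eta)$. Lemma \ref{lem:A} shows that $2m=N(N-1)$ and that this
function is constant. Its value at $v=0$ is $1$.
\finproof

\end{document}
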